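# Selfish queues need no extra capacity: optimal stability factors for decentralized queueing networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Hu and Lin designed local utilities under which no-regret queues stabilize a multi-layer network, provided it could centrally carry twice its traffic. We reduce this factor from 2 to 1, which is optimal. A single local toll rule, with no tuning parameters, works for every network that a central scheduler can stabilize. For memoryless rules, we show that the optimal factor is exactly $e/(e-1)$. We also settle their open problem on patient queues. On general bipartite graphs the tight factor is 2, so the $e/(e-1)$ theorem of Gaitonde and Tardos does not extend to incomplete graphs.

## 1. Previous results and what is new

Gaitonde and Tardos [2] studied queues that compete for bufferless servers on a complete bipartite graph. A queue earns 1 per cleared packet, and servers prefer older packets. No-regret queues are then stable if the system could centrally carry twice its traffic, and the factor 2 is tight for that rule. For *patient* queues, which choose fixed mixed strategies to minimize their long-run aging rate, the tight factor is $e/(e-1)$ [3].

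Fu, Hu and Lin [1] showed that the rule of [2] gives no finite factor in multi-layer networks. They asked whether utilities based on local information can do better, and designed a memoryless rule with factor 2 [1, Theorem 4.6]. They also proved factor 2 for patient queues on general bipartite graphs [1, Theorem 5.4], and left its tightness open. To my knowledge, neither result has been improved.

Better factors are known in other settings:

- Sentenac, Boursier and Perchet [4] and Freund, Lykouris and Weng [5] reach factor 1 in single-layer systems when all queues follow a prescribed cooperative algorithm.
- In the buffered single-layer model of Abel et al. [6], Palma Foster and Tardos [7] obtain the tight factor $1/(1-\lambda_{\max})$ in terms of aggregate capacity.

These results do not cover arbitrary no-regret learners in the model of [1]. We prove the following.

| Setting | Previous bound [1] | This paper |
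|---|---|---|
| No-regret queues, any DAG, local rule | $\le 2$ | exactly $1$ (Theorem 1) |
| No-regret queues, any DAG, memoryless local rule | $\le 2$ | exactly $e/(e-1)$ (Theorem 2) |
| Patient queues, any bipartite graph | $\le 2$, tightness open | exactly $2$ (Theorem 3) |

Like [1, Theorem 4.6], Theorems 1 and 2 are results on utility design. We keep the packet dynamics and the longest-queue-first priority of [1], and change the utilities. Theorem 3 concerns the patient game of [1] with no changes.

**Borrowed ideas.** The proofs use backpressure weights [8], projected gradient updates [9], the isolation argument of Mulmuley, Vazirani and Vazirani [10], Gairing's sharing function [11], smoothness arguments [12], and exponential drift estimates [13]. Prices are also used to approximate maximum-weight schedules in the cooperative algorithm of [5].

## 2. Model and results

### 2.1 Networks

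The network is a directed acyclic graph on $N\ge2$ nodes, none isolated. Each source $i$ receives a packet in each step with probability $\lambda_i\in(0,1)$. Every other node $j$ is a server with rate $\mu_j\in(0,1]$, and we put $\lambda_j=0$. Servers without outgoing edges are terminals.

Let $Q_i(t)$ be the queue length at node $i$. Initially $Q(0)=0$, and terminals always have length 0. Put
$$d_{ij}(t)=(Q_i(t)-Q_j(t))^+ .$$

Step $t$ proceeds as follows.

1. Each nonterminal $i$ chooses an action $a_i(t)$. It either sends a request to an out-neighbor or idles, written $\bot$. Idling has utility 0. Choosing $j$ when $d_{ij}(t)=0$ is treated as idling; such a request is never profitable in [1] either.
2. Each server with requests picks one from a longest queue.
3. Each server $j$ tosses an independent coin $C_j(t)\sim\mathrm{Bernoulli}(\mu_j)$. If $C_j(t)=1$, the picked packet moves to $j$, and leaves the system if $j$ is a terminal. Other packets stay where they were. New packets arrive independently.

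Let $x_{ij}(t)$ indicate a request from $i$ to $j$, and let $y_{ij}(t)$ indicate that it is picked. Put $n_j(t)=\sum_i x_{ij}(t)$. A *collision* at $j$ is a step with $n_j(t)\ge2$. Each queue length changes by at most 1 per step.

The system is *strongly stable* if $\sup_t\mathbb E\|Q(t)\|_1^p<\infty$ for every $p>0$.

A *matching* is a set of edges with distinct tails and distinct heads, identified with its indicator vector. Thus $y(t)$ is a matching. For $q\ge0$ vanishing on terminals, define
$$w_{ij}(q)=\mu_j(q_i-q_j)^+,\qquad W(q)=\max_{x\text{ a matching}}w(q)\cdot x .$$
The network has **slack $\rho$** if $W(q)>\rho\,\lambda\cdot q$ for every such $q\ne0$. By compactness, there is then $\beta_\rho\in(0,N]$ with
$$W(q)\ge\rho\,\lambda\cdot q+\beta_\rho\|q\|_\infty\quad\text{for all such }q. \tag{1}$$
This is the dual form of central feasibility for arrival rates $\rho\lambda$ [1, Theorem 4.1 and Lemma 4.3]. The capacity hypothesis of [1, Theorem 4.6] is slack 2.

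Slack 1 is necessary for strong stability under any policy, centralized or not. Indeed, suppose $W(q)\le\lambda\cdot q$ for some $q\ne0$. Every node has a path to a terminal, so $W(q)>0$, and hence $q_i>0$ at some source. The nonnegative process $q\cdot Q(t)$ has drift at least $\lambda\cdot q-W(q)\ge0$. Its increments have conditional variance at least $\sum_iq_i^2\lambda_i(1-\lambda_i)>0$. Its second moment is therefore unbounded.

### 2.2 Learning

Let $\mathcal F_t$ be the history just before the actions of step $t$, including the servers' state for that step. Write $\mathbb E_t=\mathbb E[\cdot\mid\mathcal F_t]$. Let $u_i^t(a)$ be the utility that $i$ would get from action $a$ at step $t$, with the history and the other actions unchanged.

**Definition.** Play has *$(\ell,r)$-low regret* if, for every multiple $t$ of $\ell$, every nonterminal $i$, and every action $a$ including $\bot$,
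$$\mathbb E_t\sum_{\tau=t}^{t+\ell-1}\big[u_i^\tau(a)-u_i^\tau(a_i(\tau))\big]\le r\ell\,(\|Q(t)\|_\infty+\ell). \tag{2}$$

Both of our rules satisfy $|u_i^t|\le C_0(1+\|Q(t)\|_\infty)$ for an absolute constant $C_0$. The assumption in [1] is that, given the past, regret over a window is at most $\varphi_\delta(\ell)=o(\ell)$ with probability at least $1-\delta$. This implies (2) with $r=\varphi_\delta(\ell)/\ell^2+2C_0\delta$, provided idling counts as a comparison action. That proviso is automatic for nonnegative utilities, but is needed with tolls.

Standard bandit algorithms also satisfy (2). For example, Exp3 [14], restarted and rescaled every $\ell$ steps, gives $r=O(\sqrt{N\log N/\ell})$.

### 2.3 The toll rule

Let $K_j(t)$ be the largest queue length among the in-neighbors of $j$. Each server $j$ divides time into its own phases. It keeps an integer *level* $m_j$, initially 1.

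- **Start of a phase.** At its first step $t$, set $h_j=\lfloor K_j(t)^{1/4}\rfloor+1$ and set the price $\pi_j=0$. The phase lasts $h_j^3$ steps.
- **Perturbations.** At the first step of the phase, and every $h_j^2$ steps thereafter, draw independent uniform numbers $\xi_{ij}\in[0,1]$, one for each in-neighbor $i$.
- **Utility.** A request from $i$ to $j$, whether picked or not, earns
$$d_{ij}(t)\,C_j(t)-h_j^4\Big(\pi_j+\frac{\xi_{ij}}{m_j}\Big). \tag{3}$$
- **Price.** After each step, replace $\pi_j$ by the point of $[0,2]$ nearest to $\pi_j+(n_j(t)-1)/h_j$.
- **End of a phase.** The phase *fails* if more than a $1/m_j$ fraction of its steps were collisions at $j$. If it fails, reset $m_j$ to 1. Otherwise increase $m_j$ by 1.

A server uses only its own queue length, those of its in-neighbors, the requests it receives, its service outcomes, and private randomness. It needs no knowledge of the rates, the network size, the slack, or the learning algorithms.

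**Theorem 1.** *Suppose the network has slack 1. Put*
$$\kappa=\frac{\beta_1}{20N^2},\qquad r_0=\Big(\frac{\kappa^7}{30N}\Big)^2 .$$
*Under the toll rule, for every $\ell\ge1$, every play with $(\ell,r_0)$-low regret is strongly stable. In particular, this applies to every network that some centralized policy can stabilize.*

As in [1], the required accuracy of learning depends polynomially on the network size and the margin. The rule itself depends on neither.

### 2.4 Memoryless rules

Call a rule *memoryless* if all servers use the same, possibly randomized, function of current local data to pick a request and assign utilities. These data may include the server's rate and queue length, the identities and queue contents of its in-neighbors, and the current set of requesters. Utilities may also depend on the server's current coin. The rules of [1, 2] are memoryless.

Our *sharing rule* uses Gairing's function [11]:
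$$f(k)=\frac{(k-1)!}{e-1}\sum_{a\ge k}\frac1{a!}\qquad(k\ge1).$$
For each integer $z\ge1$, let $n_{jz}(t)$ count the requesters $i$ of $j$ with $d_{ij}(t)\ge z$. A request from $i$ to $j$ earns
$$C_j(t)\sum_{z=1}^{d_{ij}(t)}f(n_{jz}(t)). \tag{4}$$
Since $f(1)=1$, this equals the utility of [1] when there is no collision.

**Theorem 2.** *Let $\rho_*=e/(e-1)$.*

*(a) If the network has slack $\rho_*$, then under the sharing rule, for every $\ell\ge1$, every play with $(\ell,\beta_{\rho_*}/(4N))$-low regret is strongly stable.*

*(b) For every $\rho\in[1,\rho_*)$ and every memoryless rule, some network with slack $\rho$ has an unstable play with $(\ell,0)$-low regret for all $\ell$.*

### 2.5 Patient queues

In the patient game of [1, 3], all servers are terminals and prefer older packets. Queue $i$ fixes a distribution $p_i$ over its adjacent servers. Whenever it is nonempty, it sends its oldest packet to an independent sample from $p_i$. Its cost is the almost-sure limit, as $t\to\infty$, of the age of its oldest packet divided by $t$.

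Slack 2 makes every Nash equilibrium stable [1, Theorem 5.4]. We prove the matching lower bound.

**Theorem 3.** *For every $\rho\in[1,2)$, some bipartite network with slack $\rho$ has a Nash equilibrium in which every queue has positive cost. Every queue in this network has at most three adjacent servers, and the equilibrium strategies are deterministic.*

## 3. A stability lemma

Fix $\ell$. For $M\ge0$, define a block length and a horizon:
$$B(M)=\ell\lceil(1+M)^{3/8}\rceil,\qquad T(M)=B(M)\lceil(1+M)^{1/2}\rceil .$$
Given a multiple $t$ of $\ell$, write
$$q=Q(t),\quad M=\|q\|_\infty,\quad w=w(q),\quad B=B(M),\quad T=T(M),\quad I=[t,t+T).$$
We use $\langle\cdot\rangle_S$ for the average over a set $S$ of steps.

Asymptotic notation refers to $M\to\infty$ with the network, $\ell$ and $r$ fixed. All estimates are uniform over $t$ and over histories. In particular, $T=\Theta(M^{7/8})$, so every queue length changes by $o(M)$ during $I$.

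**Lemma 4.** *Suppose there are $c>0$ and $M_0$ such that, at every multiple $t$ of $\ell$ with $M\ge M_0$,*
$$\mathbb E_t\langle w\cdot y\rangle_I\ge\lambda\cdot q+cM. \tag{5}$$
*Then the system is strongly stable.*

*Proof.* Let $\Delta=Q(t+T)-q$, so $\|\Delta\|_2^2\le NT^2$. If $y_{ij}(\tau)=1$ with $\tau\in I$, then $Q_i(\tau)>Q_j(\tau)$, and so $q_i-q_j\ge(q_i-q_j)^+-2T$. Therefore
$$\mathbb E_t[q\cdot\Delta]=T\lambda\cdot q-\mathbb E_t\sum_{\tau\in I}\sum_{ij}\mu_j(q_i-q_j)y_{ij}(\tau)\le-cTM+2NT^2 .$$
We have $M\le\|q\|_2\le\sqrt NM$ and
$$\|q+\Delta\|_2\le\|q\|_2+\frac{2q\cdot\Delta+\|\Delta\|_2^2}{2\|q\|_2}.$$
Thus, for large $M$,
$$\mathbb E_t\|Q(t+T)\|_2\le\|q\|_2-\frac{cT}{2\sqrt N}. \tag{6}$$

Define sampling times by $t_0=0$ and $t_{k+1}=t_k+T(\|Q(t_k)\|_\infty)$. They are stopping times and multiples of $\ell$. Put $Y_k=(1+\|Q(t_k)\|_2)^{1/8}$. Then $t_{k+1}-t_k=\Theta(Y_k^7)$, and
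$$|Y_{k+1}-Y_k|\le\frac{|Y_{k+1}^8-Y_k^8|}{Y_k^7}\le C$$
for a constant $C$. By (6) and concavity, there are $b\ge1$ and $c'>0$ such that $Y_{k+1}-Y_k$ has conditional mean at most $-c'$ whenever $Y_k>b$. For small $\theta>0$ it follows that, on $\{Y_k>b\}$,
$$\mathbb E_{t_k}e^{\theta(Y_{k+1}-Y_k)}\le1-\theta c'+\theta^2C^2=:\sigma<1 .$$

Start at any sampling time with $Y_k\le b$. Iterating this bound shows that the next $n$ sampled values all exceed $b$ with conditional probability at most $e^{\theta C}\sigma^{n-1}$. The bounded increments also give $t_{k+n+1}-t_k\le C'(n+1)^8$ for a constant $C'$.

Now fix any time $\tau$. Let $S\le\tau$ be the last sampling time with sampled value at most $b$. It exists because $Y_0=1$. If $S=\tau-u$, then at least $(u/C')^{1/8}-1$ consecutive samples after time $\tau-u$ exceed $b$. Conditioning at the deterministic time $\tau-u$ gives
$$\Pr(S=\tau-u)\le C''\exp(-c''u^{1/8})$$
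for constants $C'',c''>0$. On this event, $\|Q(\tau)\|_2\le b^8+\sqrt Nu$. Summing over $u$ bounds every moment uniformly in $\tau$. ∎

## 4. Proof of Theorem 1

The prices make the time-averaged requests a nearly optimal *fractional* matching. This alone is not enough, because requests can still collide. The perturbations make the optimum unique by a margin, which forces the requests to be close to one *integral* matching. The levels keep the perturbations small on average, and enlarge them when collisions become frequent.

We verify (5) with $r=r_0$. Fix a multiple $t$ of $\ell$ with $M$ large, and use the notation of Section 3. Note that $r\le\sqrt r\le\kappa\le1/40$.

### Step 1. Time scales

At every step $\tau$,
$$|K_j(\tau)-h_j(\tau)^4|\le5h_j(\tau)^3 .$$
Indeed, the difference is at most $4h_j^3$ when a phase starts, and $K_j$ moves by at most $h_j^3$ during the phase. In particular, $h_j(\tau)^4\le\max\{2K_j(\tau),10^4\}$.

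Put $k_j=K_j(t)$, so that $w_{ij}\le k_j\le M$. Then
$$h_j(\tau)^4=k_j+o(M)\qquad(\tau\in I). \tag{7}$$
Define two sets of servers:
$$J=\{j:k_j\ge rM\},\qquad H=\{j:k_j\ge\kappa M\}\subseteq J .$$
For $j\in J$, we have $h_j=(1+o(1))k_j^{1/4}=\Theta(M^{1/4})$ throughout $I$. Its draws are therefore $\Theta(M^{1/2})$ steps apart, and its phases last $\Theta(M^{3/4})$ steps.

Split $I$ into blocks of length $B=\Theta(M^{3/8})$. Each block is a union of regret windows. Let $A=\lceil2\sqrt M\rceil$, which is at least $h_j^2$ for all $j\in J$. Call a block $[s,s+B)$

- *calm* if no server in $J$ draws at a time in $(s,s+B)$;
- *fresh* if $s-A\ge t$ and no server in $J$ starts a phase at a time in $(s-A,s]$.

A server's next draw time and next phase start are always determined by its current state. Hence calmness is $\mathcal F_s$-measurable, and freshness is $\mathcal F_{s-A}$-measurable when $s-A\ge t$.

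The fraction of blocks that are not calm is $O(B/M^{1/2})=o(1)$. The fraction that are not fresh is $O(A/M^{3/4})=o(1)$. Both bounds hold on every sample path.

### Step 2. Average requests are nearly optimal and nearly feasible

For $j\in J$, define
$$v_{ij}(\tau)=w_{ij}-\frac{k_j\,\xi_{ij}(\tau)}{m_j(\tau)},\qquad p_j(\tau)=k_j\pi_j(\tau).$$
For $j\notin J$, put $v_{ij}=p_j=0$. In both cases $v_{ij}\le w_{ij}$.

Let $\bar u_{ij}(\tau)$ be expression (3) with $C_j$ replaced by $\mu_j$. For large $M$,
$$|\bar u_{ij}(\tau)-(v_{ij}(\tau)-p_j(\tau))|\le4rM. \tag{8}$$
Indeed, by (7), the left side is $o(M)$ for $j\in J$, and at most $3k_j+o(M)$ otherwise.

After averaging over the coins of step $\tau$, the total utility actually earned is $\sum_{ij}\bar u_{ij}x_{ij}$. The mean utility that $i$ would get from action $j$ is at least $\bar u_{ij}$. Equality holds if $d_{ij}>0$, and otherwise that utility is $0\ge\bar u_{ij}$.

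Fix a calm block $S=[s,s+B)$. It lies within one phase of each $j\in J$, and $v$ is constant on it. Let $x^*$ be an $\mathcal F_s$-measurable matching of maximum $v$-weight. Put
$$U=v\cdot x^*,\qquad\bar x=\langle x\rangle_S,\qquad\bar n_j=\langle n_j\rangle_S .$$

Apply (2) in each window of $S$. Compare each node with its action in $x^*$, using $\bot$ if it has no outgoing edge in $x^*$. The regret bounds sum to at most $2NrM$ per step. Applying (8) to both action profiles costs at most another $8NrM$. Since $x^*$ uses each server at most once and $p_j\ge0$,
$$\mathbb E_s\Big[U-v\cdot\bar x+\sum_{j\in J}k_j\langle\pi_j(n_j-1)\rangle_S\Big]\le10NrM. \tag{9}$$

For any $z\in[0,2]$, the updated price $\pi_j'$ satisfies
$$(\pi_j'-z)^2\le(\pi_j-z)^2+\frac{2(\pi_j-z)(n_j-1)}{h_j}+\frac{N^2}{h_j^2}.$$
Sum this over $S$, taking $z=2$ if $\bar n_j>1$ and $z=0$ otherwise. For $j\in J$ we get, on every sample path,
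$$\langle\pi_j(n_j-1)\rangle_S\ge2(\bar n_j-1)^+-\frac{2h_j}B-\frac{N^2}{2h_j}=2(\bar n_j-1)^+-o(1).$$

Define the *defect* of the block as
$$\Gamma=U-v\cdot\bar x+2\sum_{j\in J}k_j(\bar n_j-1)^+ .$$
By (9), every calm block satisfies
$$\mathbb E_s\Gamma\le11NrM. \tag{10}$$

Put $\hat x_{ij}=\bar x_{ij}/\max\{1,\bar n_j\}$. Its row and column sums are at most 1. By the Birkhoff–von Neumann theorem it is a convex combination of matchings, so $v\cdot\hat x\le U$. Moreover, $\sum_i(\bar x_{ij}-\hat x_{ij})=(\bar n_j-1)^+$. Since $v_{ij}\le k_j$ for $j\in J$ and $v_{ij}=0$ otherwise,
$$\Gamma\ge(U-v\cdot\hat x)+\sum_{j\in J}k_j(\bar n_j-1)^+\ge0. \tag{11}$$

### Step 3. Collisions are rare at low levels

Fix $j\in H$ and a block starting at $s$. For an edge $e$, let $U_e^{\rm in}$ and $U_e^{\rm out}$ be the maximum $v(s)$-weights of matchings containing and avoiding $e$, respectively. Put
$$G_j=\min_{e\text{ into }j}|U_e^{\rm in}-U_e^{\rm out}| .$$
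Let $c_j$ be the fraction of steps in the block that are collisions at $j$.

Suppose first that the block is calm. Let $F$ be the set of edges into $j$ that are not in $x^*$. Every collision at $j$ involves an edge of $F$, so
$$c_j\le\sum_{e\in F}\bar x_e\le(\bar n_j-1)^++\sum_{e\in F}\hat x_e .$$
For $e\in F$ we have $U_e^{\rm out}=U$. Hence a matching that meets $F$ has weight at most $U-G_j$, and it contains exactly one edge of $F$. Decomposing $\hat x$ into matchings gives $G_j\sum_{e\in F}\hat x_e\le U-v\cdot\hat x$. Together with (11), this yields
$$\min\{k_j,G_j\}\,c_j\le\Gamma. \tag{12}$$

Next suppose that the block is fresh, whether calm or not, and condition on $\mathcal F_{s-A}$. The levels at time $s$ of all servers in $J$ are then determined. Their perturbations in force at time $s$ are drawn at already determined times in $(s-A,s]$. These perturbations are therefore conditionally independent and uniform.

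For an edge $e$ into $j$, condition further on all these perturbations except $\xi_e$. Then $U_e^{\rm in}-U_e^{\rm out}$ equals a constant minus $k_j\xi_e/m_j(s)$. It is uniform on an interval of length $k_j/m_j(s)$. A union bound over $e$ gives, for every $\gamma>0$,
$$\Pr(G_j<\gamma\mid\mathcal F_{s-A})\le\frac{2N\gamma\,m_j(s)}{k_j}. \tag{13}$$

Take $\gamma=\sqrt rM\le k_j$. On $\{G_j<\gamma\}$, use $c_j\le1$ and (13). On its complement, use (12), (10) and $\Gamma\ge0$. This gives
$$\mathbb E_t\big[c_j\,\mathbf 1\{\text{calm, fresh, }m_j(s)\le\kappa^{-2}\}\big]\le2N\sqrt r\,\kappa^{-3}+11N\sqrt r\le\tfrac{13}{30}\kappa^4 .$$

Let $X_j$ count the steps of $I$ at which $j$ has a collision and $m_j\le\kappa^{-2}$. Sum the last bound over the blocks, using Step 1 for those that are not both calm and fresh. For large $M$,
$$\mathbb E_tX_j\le\tfrac12\kappa^4T. \tag{14}$$

### Step 4. Perturbations and collisions are both small on average

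Still fix $j\in H$, and put $L=k_j^{3/4}$. Let $P$ be the number of phases of $j$ contained in $I$. Each has length $(1+o(1))L$, and together they cover all but $o(T)$ steps. Thus $P=(1+o(1))T/L\to\infty$.

Let $R$ be the number of these phases that fail. There are two kinds of failure.

- A failure at level at most $\kappa^{-2}$ contributes at least $(1-o(1))\kappa^2L$ to $X_j$. There are at most $(1+o(1))\kappa^{-2}PX_j/T$ such failures.
- A failure at a higher level, unless it is the first of the $R$ failures, comes more than $\kappa^{-2}$ phases after the previous failure. There are at most $1+\kappa^2P$ such failures.

By (14),
$$\mathbb E_t\frac{R+1}P\le\tfrac32\kappa^2+o(1)\le2\kappa^2. \tag{15}$$

Cut the sequence of $P$ phases after each failure. This gives at most $R+1$ runs, and the $a$-th phase of a run has level at least $a$. A run of $b$ phases therefore contributes at most $\sum_{a\le b}1/a\le2\sqrt b$ to the sum of reciprocal levels. By Cauchy–Schwarz, the whole sum is at most $2\sqrt{P(R+1)}$. Jensen's inequality and (15) give
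$$\mathbb E_t\langle1/m_j\rangle_I\le2\sqrt2\,\kappa+o(1)\le3\kappa. \tag{16}$$

A phase that does not fail has collision fraction at most $1/m_j$. Hence
$$\mathbb E_t\langle\mathbf 1\{n_j\ge2\}\rangle_I\le3\kappa+2\kappa^2+o(1)\le4\kappa. \tag{17}$$

### Step 5. The picked requests have nearly maximum weight

Take a matching of $w$-weight $W(q)$ and delete its edges into servers outside $H$. This loses at most $N\kappa M$. So in every calm block,
$$U\ge W(q)-N\kappa M-M\sum_{j\in H}\frac1{m_j}.$$
In such a block we also have $w\cdot\bar x\ge v\cdot\bar x\ge U-\Gamma$. In the remaining $o(1)$ fraction of blocks, $w\cdot\bar x\ge0\ge W(q)-NM$. By (10) and (16),
$$\mathbb E_t\langle w\cdot x\rangle_I\ge W(q)-\big(4N\kappa+11Nr+o(1)\big)M .$$

There are at most $N$ requests in a step. A request that is not picked either goes to a server outside $H$ or is part of a collision at a server in $H$. Thus, in every step,
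$$w\cdot y\ge w\cdot x-N\kappa M-NM\sum_{j\in H}\mathbf 1\{n_j\ge2\}.$$
Using (17), and then (1) with $\rho=1$, we conclude that for large $M$,
$$\begin{aligned}\mathbb E_t\langle w\cdot y\rangle_I&\ge W(q)-\big(5N\kappa+4N^2\kappa+11Nr+o(1)\big)M\\&\ge W(q)-10N^2\kappa M\\&\ge\lambda\cdot q+\tfrac12\beta_1M .\end{aligned}$$
This is (5), and Lemma 4 proves Theorem 1. ∎

The proof never uses which request a server picks in a collision. Theorem 1 therefore holds under every priority rule.

## 5. Proof of Theorem 2

### Part (a)

The definition of $f$ gives
$$f(1)=1,\qquad kf(k)-f(k+1)=\frac1{e-1}=\rho_*-1 .$$
Also $f$ is positive and decreasing, because
$$(e-1)f(k)=\sum_{a\ge0}\frac1{k(k+1)\cdots(k+a)}.$$
Interpret $kf(k)$ as 0 when $k=0$. For every integer $k\ge0$ and $\chi\in\{0,1\}$,
$$\chi f(k+1)-kf(k)\ge\chi-\rho_*\mathbf 1\{k\ge1\}. \tag{18}$$
For $k=0$ this is an equality. For $k\ge1$, the left side minus the right side equals $(1-\chi)(1-f(k+1))\ge0$.

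Use the notation of Section 3, and fix a matching $x^*$ with $w\cdot x^*=W(q)$. Let $a_i^*$ be the action of $i$ in $x^*$. At a step of $I$, put $\chi_{jz}=1$ if $x^*$ contains an edge $(i,j)$ with $d_{ij}\ge z$, and $\chi_{jz}=0$ otherwise.

Average over the coins of this step. The actual utilities (4) sum to $\sum_{j,z}\mu_jn_{jz}f(n_{jz})$. A unilateral deviation increases any $n_{jz}$ by at most 1. So the utilities of the deviations $a_i^*$ sum to at least $\sum_{j,z}\mu_j\chi_{jz}f(n_{jz}+1)$.

Because each server picks a longest queue,
$$\sum_z\mathbf 1\{n_{jz}\ge1\}=\sum_id_{ij}y_{ij}.$$
By (18), the total mean gain from the deviations is therefore at least
$$\sum_{ij}\mu_jd_{ij}x^*_{ij}-\rho_*\sum_{ij}\mu_jd_{ij}y_{ij}\ge W(q)-\rho_*\,w\cdot y-o(M).$$
By (2), the expected average of this gain over $I$ is at most $2NrM$ for large $M$. With $r=\beta_{\rho_*}/(4N)$, inequality (1) gives
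$$\rho_*\,\mathbb E_t\langle w\cdot y\rangle_I\ge\rho_*\,\lambda\cdot q+\big(\tfrac12\beta_{\rho_*}-o(1)\big)M .$$
Lemma 4 applies. ∎

### Part (b)

We adapt the balls-and-bins example of [3]. Since $\rho<\rho_*$, we can choose $n$ and $\lambda_0$ with
$$1-(1-1/n)^n<\lambda_0<1/\rho .$$
Take the complete bipartite network with $n$ sources of rate $\lambda_0$ and $n$ servers of rate 1. Here $W(q)=\sum_iq_i$, so the network has slack $\rho$.

At any history, a memoryless rule defines a one-step game that is invariant under permutations of the servers. Restrict each nonempty queue to two options: idle, or choose a uniformly random server. At every step, let the queues play a mixed Nash equilibrium of this restricted finite game.

By symmetry, any particular server gives a queue the same expected utility as a uniformly random server. The profile is therefore also an equilibrium of the unrestricted one-step game. Hence (2) holds with $r=0$ for every $\ell$.

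The queues choose independently, and each requests a given server with probability at most $1/n$. The expected number of departures per step is thus at most $n(1-(1-1/n)^n)<n\lambda_0$. The expected backlog grows linearly. ∎

## 6. Proof of Theorem 3

For a profile $p$ and a nonempty set $S$ of queues, define
$$g_p(S)=\sum_j\mu_j\Big(1-\prod_{i\in S}(1-p_{ij})\Big),\qquad\phi(p)=\min_{S\ne\emptyset}\frac{g_p(S)}{\sum_{i\in S}\lambda_i}.$$
We use the following part of the Gaitonde–Tardos cost formula ([3, Theorem 4.1 and Lemma 3.2]; see also [1, Theorem 5.1]).

**Fact.** *If $\phi(p)<1$, every queue that belongs to a minimizing set has cost $1-\phi(p)$.*

The formula applies to incomplete graphs, since a profile on such a graph is also a profile on the complete graph.

**The network.** Choose an integer $D\ge3$ and $\eta\in(0,1)$ with
$$\rho(1+\eta)<2-2/D .$$
Take a complete $D$-ary tree of depth $D$, with the root at depth 0.

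- Each vertex at depth $k$ has a *home server* of rate $(D-1)^{-k}$. The root's home server, of rate 1, is called the *hub*.
- Each nonroot vertex at depth $k$ also has a *spare server* of rate $(D-1)^{-k}$ and a *tree queue*. This queue is adjacent to its own home, its own spare, and its parent's home. Its *share* is $s_i=(D-1)^{-k}$.
- Each of the $D^D$ leaves also has a *crowd queue*, adjacent to the hub and to that leaf's home. Its share is $s_i=D^{-D}$.

Set $\lambda_i=(1+\eta)s_i$. All shares are at most $1/2$, so $\lambda_i<1$.

**The network has slack $\rho$.** Assign each tree queue to its parent's home with weight $1/D$, and to its spare with weight $1-1/D$. Assign each crowd queue to its leaf's home with weight 1. Every queue and every server has total weight at most 1, so this is a convex combination of matchings.

A tree queue receives service at rate
$$\frac1D(D-1)s_i+\Big(1-\frac1D\Big)s_i=\Big(2-\frac2D\Big)s_i>\rho\lambda_i .$$
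A crowd queue receives service at rate
$$(D-1)^{-D}=\Big(1+\frac1{D-1}\Big)^Ds_i\ge2s_i>\rho\lambda_i .$$
Multiplying by $q_i$ and summing gives $W(q)>\rho\,\lambda\cdot q$ for every nonzero $q\ge0$.

**The profile.** In $p$, every tree queue always uses its own home, and every crowd queue always uses the hub. The crowd's shares sum to 1, so
$$g_p(S)=\sum_{\text{tree queues }i\in S}s_i+\mathbf 1\{S\text{ contains a crowd queue}\}\ge\sum_{i\in S}s_i .$$
Equality holds for the set $\Omega$ of all queues. Thus $\phi(p)=1/(1+\eta)$, and $\Omega$ is a minimizer. By the Fact, every queue has cost $\eta/(1+\eta)>0$. The servers in use have total rate $\sum_is_i<\sum_i\lambda_i$, so the backlog also grows linearly.

**The profile is a Nash equilibrium.** Let queue $i$ deviate, giving a profile $p'$. We first show that $g_{p'}(\Omega)\le g_p(\Omega)$. This quantity is affine in the strategy of $i$, so it suffices to check deterministic deviations.

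- A tree queue that moves to its spare replaces one used server by another of the same rate.
- A tree queue that moves to its parent's home joins a server already in use.
- A crowd queue that moves to its leaf's home also joins a server already in use.

None of these increases the total rate of the servers in use. Hence $g_{p'}(\Omega)\le g_p(\Omega)$, and so $\phi(p')\le\phi(p)$.

If $\phi(p')=\phi(p)$, then $\Omega$ is still a minimizer. If $\phi(p')<\phi(p)$, then every minimizer contains $i$, because the ratios of sets avoiding $i$ are unchanged. In both cases $i$ belongs to a minimizer. By the Fact, its new cost is
$$1-\phi(p')\ge1-\phi(p).$$
So no deviation is profitable. ∎
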